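# Moving in Step: Trial-and-Error Learning and Collusion with Any Number of Firms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study oligopolists who repeat their last output adjustment if profit rose and reverse it if profit fell. Huck, Normann and Oechssler (2004a) proved that this rule, perturbed by rare mistakes, leads two firms to collude. For larger markets the evidence has come from simulations. We prove collusion for any number of firms, provided that firms rarely choose to stand still. Identical Cournot firms spend almost all of their time within a bounded number of steps of the joint-profit maximum. Firms with different costs reach the Kantian equilibrium, which is Pareto efficient for them. These conclusions survive profit shocks that are small relative to the step size, whereas small shocks that dominate the step size restore the Cournot Nash equilibrium. The collusion result extends to logit price competition, where even asymmetric firms learn the monopoly prices.

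## 1 Introduction

A firm that knows neither its demand curve nor its competitors can still tell whether its last decision paid off. Perhaps the simplest use of this information is to keep adjusting in the same direction while profit rises, and to turn around when it falls. A monopolist who does so finds its optimal output. We ask what happens when a whole industry does so.

The familiar benchmarks for learning in Cournot oligopoly are competitive. Best response learning rests at the Nash equilibrium, and imitation of successful rivals selects the Walrasian outcome (Vega-Redondo, 1997). Huck et al. (2004a) discovered that trial and error is different. Two firms that happen to cut output together both gain, so both cut again, and they continue until joint profit is maximal.

It is not clear that this logic survives in larger markets. A minority can expand while a majority contracts, with both groups gaining. A few firms can also form a partial cartel while the adjustments of the others cancel out. In fact, we exhibit five identical firms that, absent mistakes, remain far from collusion forever.

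Our main result is that occasional mistakes remove these obstacles for any number of firms. Each firm has a *target*, the industry output at which it would like a joint adjustment to stop. When firms fall out of step, those with the highest targets expand relative to the rest, and this pulls the targets together. Once the targets agree, the firms move together to the point that all of them prefer. Leaving this point takes a number of mistakes proportional to the inverse of the step size, while returning to it takes an arbitrarily small fraction of that number.

We also determine how much noise in profits this mechanism tolerates. Collusion persists when idiosyncratic shocks are of smaller order than the step size. When shocks vanish more slowly than the step size, the firms' adjustments become independent and play converges to the Nash equilibrium.

One modelling detail matters. A firm whose rule gives no direction draws one at random, and the original formulation allows this draw to be "stand still". Our main result requires that outcome to be no more likely than a mistake. We show by example that the requirement cannot be dropped in general. We also treat an arbitrary probability of standing still in games whose boundaries repel the firms.

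### Related literature

The closest work is Huck et al. (2004a), who locate the stochastically stable states for duopoly and simulate larger markets. Huck et al. (2004b) likewise combine a two-player theorem with many-player simulations for dilemma games; see also Huck et al. (2003). Standish and Keen (2004) observe synchronization and collusion in simulated Cournot markets. Greenwald and Kephart (1999) report tacit collusion among simulated "derivative following" price setters. Izquierdo and Izquierdo (2015) find that small independent perturbations can undo collusion under the rule. To our knowledge, neither collusion among three or more firms nor the return to Nash equilibrium has been proved for this stochastic process.

That correlated experimentation can soften competition is a theme of the literature on algorithmic pricing (Hansen et al., 2021; Banchio and Mantegazza, 2022). Light and Wang (2026) take the correlation among many sellers' experiments as given and prove convergence to a conjectural variations equilibrium. With independent experiments, Bervoets et al. (2020) obtain Nash equilibrium. In our setting the correlation is generated by the firms' own reactions, and the main task is to show that it emerges and persists.

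Marden et al. (2014) and Wang and Wu (2026) obtain efficient or collusive outcomes with many players from rules whose experimentation rates depend on payoffs. Our firms use only the sign of the last change in profit. The outcome they reach is the additive Kantian equilibrium of Roemer (2015), which thereby acquires a foundation in purely self-interested learning.

Section 2 sets out the model, Section 3 states and explains the results, and Section 4 concludes. Appendix A contains the proofs. Appendix B treats other games, including price competition.

## 2 The model

### 2.1 The base game

There is a set $N=\{1,\dots,n\}$ of $n\ge2$ firms. Firm $i$ produces $q_i\in[0,\bar q]$ and earns $\pi_i(q)=p(Q)q_i-c_i(q_i)$, where $Q=\sum_jq_j$. The functions $p$ and $c_i$ are twice continuously differentiable on $\mathbb R_+$, with $p'<0$, $c_i'\ge0$ and $c_i''\ge0$. Inverse demand is log-concave where it is positive, that is, $pp''\le(p')^2$ there. The price may be read as net of a common unit cost, so it is allowed to be negative.

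Let $\underline c=\min_ic_i'(0)$ and $\bar c=\max_ic_i'(0)$, and assume $p(\bar q)<\underline c<p(0)$. The function $m(Q)=(p(Q)-\underline c)/|p'(Q)|$ is non-increasing as long as $p(Q)\ge\underline c$. In this range there are therefore unique $0<Q^M<Q^S$ with
$$Q^M=m(Q^M),\qquad Q^S=Q^M+m(Q^S).$$
Here $Q^M$ is the monopoly output at unit cost $\underline c$, and $Q^S$ is total output after a second such firm best responds to it. We assume that cost differences are not drastic:
$$\bar c<p(Q^S).\tag{1}$$
This holds automatically if $c_i'(0)$ is the same for all firms, and in particular if firms are identical.

**Definition 1.** A *Kantian profile* $q^*$ satisfies $p(Q^*)+nq_i^*p'(Q^*)=c_i'(q_i^*)$ for all $i$.

At such a profile no firm would like all outputs to change by a common amount.

### 2.2 The dynamic process

Outputs lie on the grid $\Gamma=\{0,\delta,2\delta,\dots,\bar q\}$. The *move* in period $t$ is $d(t)=(q(t)-q(t-1))/\delta\in\{-1,0,1\}^n$. Firm $i$ observes
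$$\tilde\pi_i(t)=\pi_i(q(t))+\sigma\xi_i(t),\qquad\sigma\ge0.$$
The shocks $\xi_i(t)$ are independent across firms and periods. They have a common density $f$ that is continuous on $\mathbb R$ and vanishes outside $[-1,1]$.

At the end of period $t$, firm $i$ chooses the direction
$$s_i(t)=d_i(t)\,\operatorname{sign}\big(\tilde\pi_i(t)-\tilde\pi_i(t-1)\big)\tag{2}$$
whenever this is nonzero. Otherwise it *draws* a direction: $0$ with probability $\rho\in[0,1)$, and each of $\pm1$ with probability $(1-\rho)/2$. Its next output is $q_i(t)+\delta s_i(t)$. If this is not in $\Gamma$, the firm is *blocked* and keeps its output.

### 2.3 Mistakes and long-run equilibria

With probability $\varepsilon\in(0,1)$ a firm makes a *mistake* and draws its direction regardless of (2). All mistakes and draws are independent.

The state $(q(t),d(t),\xi(t-1),\xi(t))$ is a Markov chain. If all firms err and draw $-1$ for $\bar q/\delta+1$ periods, the chain forgets its initial state. By Doeblin's theorem it converges to a unique invariant distribution $\mu$. When $\sigma=0$ we drop the shocks from the state. We then call a state a *long-run equilibrium* (LRE) if its probability under $\mu$ does not tend to zero as $\varepsilon\to0$ (Kandori et al., 1993; Young, 1993).

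The number
$$r=\delta+\sigma/\delta$$
measures how imprecisely a single step reveals marginal profit. We write $\|\cdot\|$ for the maximum norm and $\mathbf 1=(1,\dots,1)$. The letters $c,C$ denote positive constants that may change from line to line and never depend on $\delta$, $\sigma$ or $\varepsilon$. We write $A\asymp B$ for $cB\le A\le CB$.

## 3 Results

We begin by isolating the structure that the argument uses. Consider a game among $k$ firms with twice continuously differentiable payoffs on a cube $[\underline q,\bar q]^k$. Let
$$g_i=\sum_j\partial_j\pi_i,\qquad e_i=Q/k-q_i .$$
Thus $g_i$ is firm $i$'s marginal gain from a joint expansion, and $e_i$ is its shortfall from average output.

**Definition 2.** The game is *regular* if there are $L\ge1$ and functions $\tau_i:\mathbb R\to\mathbb R$ and $\Lambda:\mathbb R^k\to\mathbb R$ such that:

- **(R1)** $\partial_j\pi_i\le0$ for $j\ne i$, with strict inequality wherever $g_i=0$.
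- **(R2)** $g_i(q)=w_i(q)\big(\tau_i(e_i)-\Lambda(q)\big)$ with $w_i(q)\in[1/L,L]$. All difference quotients of $\tau_i$ lie in $[1/L,L]$. The function $\Lambda$ is $L$-Lipschitz, and $\Lambda(q+t\mathbf 1)-\Lambda(q)\ge t/L$ for $t\ge0$.
- **(R3)** $g_i<0$ whenever $q_i=\bar q$.

We call $T_i=\tau_i(e_i)$ the *target* of firm $i$. The firm favours a joint expansion exactly when $\Lambda<T_i$, and a joint expansion leaves all targets unchanged. Let $T_{\max}$ and $T_{\min}$ be the extreme targets, and put $D=\max_i|T_i-\Lambda|$.

**Lemma 1.** *(i) For every nonempty $J\subseteq N$ and every $\underline q\in(0,\bar q)$, the Cournot game among the firms in $J$, with all others producing nothing, is regular with $\Lambda=Q$.*

*(ii) There is a unique Kantian profile $q^*$. It is interior and Pareto efficient for the firms. If firms are identical, it is symmetric and maximizes joint profit.*

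Call a move *joint* if $d=\pm\mathbf 1$. The next lemma describes how firms react to a move.

**Lemma 2.** *In a regular game there are $\eta,C_1>0$ such that $T_i<\Lambda-2\eta$ whenever $q_i=\bar q$, and such that, for small $r$, a firm with $d_i\ne0$ that makes no mistake chooses*

1. *$+1$ if $T_i>\Lambda+C_1r$;*
2. *$-1$ if $d$ is joint and $T_i<\Lambda-C_1r$;*
3. *$+1$ if $d$ is not joint and $T_i\ge\Lambda-2\eta$.*

*Any smaller $\eta>0$ has the same properties.*

After a joint move, firms sort themselves by their targets. After any other move, expansion looks better than it would have if everybody had moved together, so firms near or below their targets expand. In both cases firms with high targets gain output relative to the others, which lowers their targets.

To make this precise, call a move *complete* if $d_i\neq0$ for every firm that ends up with $q_i<\bar q$.

**Lemma 3.** *In a regular game there are a function $V(q,d)$ and constants $K,b>0$ with the following properties for small $r$.*

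*(i) $cD\le V\le C(D+\delta)$, and $V$ changes by at most $C\delta$ per period.*

*(ii) Suppose that $D\ge Kr$, that $d$ is complete, and that either $d$ is joint or $\Lambda\le T_{\max}+\eta$. If the next move is complete and involves no mistake, then $V$ falls by at least $b\delta$.*

The lemma is silent when firms are out of step and output is well above every target. The process can indeed become trapped there.

**Example 1.** Let $n=5$, $p(Q)=1-Q$, $\bar q=2$ and $\sigma=0$, with zero costs. Let $\delta=1/(14x)$ for an integer $x\ge7$, and measure output and price in units of $\delta$. After a move with midpoint $\hat q$ and total $S=\sum_jd_j$, rule (2) reads
$$s_i=\operatorname{sign}(14x-\hat Q-d_iS\hat q_i).$$
Let firms 4 and 5 start at $4x$ and move in opposite directions. Let $q_3=q_2$, and let $(q_1,q_2)$ follow
$$(x{+}1,x{+}2)\to(x,x{+}1)\to(x{-}1,x)\to(x,x{-}1)\to(x{+}1,x)\to(x,x{+}1)\to(x{+}1,x{+}2).$$
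After moves 1, 2, 4 and 6, the arguments of the sign function for firms 1 and 2 are $(-5,-8)$, $(1,-2)$, $(-1,2)$ and $(-5,-8)$. After moves 3 and 5 they are positive. So this path obeys the rule.

The outputs of firms 4 and 5 stay within four steps of $4x$ and exceed the price. These firms therefore reverse exactly when $S>0$, which happens three times in six periods. Without mistakes, the whole path repeats every twelve periods. In the original units it stays near $(1,1,1,4,4)/14$, although the collusive output is $1/10$ per firm.

Such traps are cheap to leave.

**Lemma 4.** *For every $\gamma>0$ there is $C_\gamma$ such that the following holds in the Cournot game if $r$ is small and $\varepsilon,\rho\le1/2$. From any state, the process reaches $\{\|q-q^*\|\le\gamma\}$ within $C_\gamma/\delta$ periods with probability at least $e^{-C_\gamma/\delta}\varepsilon^{\gamma/\delta}$.*

By Lemma 3, leaving a neighbourhood of $q^*$ requires of the order of $1/\delta$ mistakes. By Lemma 4, returning requires only $\gamma/\delta$. This comparison, in the spirit of Ellison (2000), gives our main result.

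**Proposition 1.** *For any number of firms there are $\varepsilon_0,r_0,c,C>0$ such that, whenever $\rho\le\varepsilon\le\varepsilon_0$ and $r\le r_0$,*
$$\mu\big(\|q-q^*\|>Cr+\ell\delta\big)\le3\,\varepsilon^{c\ell}\qquad\text{for all }\ell\ge0 .$$
*In particular:*

*(i) If $\sigma=0$ and $\rho\le\varepsilon$, every LRE lies within $C\delta$ of $q^*$.*

*(ii) For fixed $\rho\le\varepsilon\le\varepsilon_0$, the distribution of outputs under $\mu$ converges to the point mass at $q^*$ as $\delta\to0$ and $\sigma/\delta\to0$.*

It therefore does not matter whether mistakes or steps vanish first. The order $\delta$ in (i) cannot be improved, since firms keep moving.

The condition $\rho\le\varepsilon$ includes the natural case $\rho=0$, in which firms always try something. Some condition of this kind is needed. If $\rho>0$ is held fixed as $\varepsilon\to0$, a single mistake can immobilize a firm for arbitrarily long.

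**Example 2.** Let $n=2$, $p(Q)=1-Q$, $\bar q=2$ and $\sigma=0$. Let $c_2(x)=7x^2$ and $c_1(x)=A\max\{x-0.472,0\}^3$, with $A$ chosen so that $c_1'(0.475)=0.49$. Then $q^*=(0.32,0.04)$, while the Walrasian profile is $q^W=(0.475,0.035)$. Take any fine grid containing $q^W$ and fix $\rho>0$.

Start within $0.001$ of $q^*$. Let firm 2 draw $0$ by mistake and then keep drawing $0$. Firm 1 has positive marginal profit and, with positive probability, climbs until $Q=0.51$. Now let firm 2 draw $-1$. The firms move in opposite directions at the constant price $0.49$, and both profits peak at $q^W$. So the firms end up in a four-period cycle around $q^W$.

This path has probability of order $\varepsilon$, and the cycle is left with probability at most $2\varepsilon$ per period. Under $\mu$, the flows into and out of the cycle are equal. Hence, if the starting state is an LRE, the cycle contains one too. However fine the grid, some LRE is thus more than $0.001$ away from $q^*$.

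Finally, we show that the condition $\sigma/\delta\to0$ in Proposition 1 identifies the correct scale.

**Proposition 2.** *Suppose that the Cournot game has a Nash equilibrium $q^N$ in which all firms produce. Fix any $\varepsilon\in(0,1)$ and $\rho\in[0,1)$. As $\sigma\to0$ and $\delta/\sigma\to0$, the distribution of outputs under $\mu$ converges to the point mass at $q^N$.*

When shocks dominate the effect of a step, the directions of different firms are almost independent. The effects of rivals' moves average out, and each firm drifts in the direction of its own marginal profit. Arbitrarily small shocks are thus compatible with either collusion or competition, depending on how they compare with the step size.

## 4 Conclusion

Collusion under trial-and-error learning does not depend on the market being a duopoly. It arises with any number of firms, because the rule itself brings their adjustments into step and equalizes their targets. Appendix B shows that the same mechanism operates in price competition.

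Two questions about a fixed probability $\rho>0$ of standing still remain open. Example 2 relies on unequal costs, and we do not know whether a similar failure occurs among three or more identical firms. Also, our positive result for fixed $\rho$, Proposition 3(ii), does not cover capacities so large that firms can be driven out of the market. It would further be useful to know how the admissible mistake rate $\varepsilon_0$ depends on the number of firms.

## A Appendix: Main Proofs

### A.1

**Proof of Lemma 1.** (i) Let $k=|J|$ and $G_i(x,Q)=p(Q)+kxp'(Q)-c_i'(x)$, so that $g_i=G_i(q_i,Q)$. Define $Q_i$ by $p(Q_i)=c_i'(0)$. By (1), $Q_i>Q^S$.

For $Q\in[0,Q_i]$, let $\varphi_i(Q)\ge0$ be the unique root of $G_i(\cdot,Q)$. It is continuously differentiable because $\partial_xG_i<0$. It satisfies $\varphi_i(Q_i)=0$ and
$$k\varphi_i(Q)\le m(Q)\le p(Q)/|p'(Q)|.\tag{A.1}$$
By (A.1) and log-concavity, $\partial_QG_i=p'+k\varphi_ip''\le0$ at the root. So $\varphi_i$ is non-increasing. Extend it by $\varphi_i(Q)=\varphi_i(0)$ for $Q<0$ and $\varphi_i(Q)=Q_i-Q$ for $Q>Q_i$.

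On $[0,\bar q]\times[0,n\bar q]$ we then have
$$G_i(x,Q)=w\cdot(\varphi_i(Q)-x)\quad\text{with }c\le w\le C.\tag{A.2}$$
For $Q\le Q_i$ this is the mean value theorem. For $Q>Q_i$ it follows from
$$-G_i=[p(Q_i)-p(Q)]+kx|p'(Q)|+[c_i'(x)-c_i'(0)].$$

The function $\psi_i(Q)=Q/k-\varphi_i(Q)$ has difference quotients in $[1/k,C]$, and $\varphi_i(Q)-q_i=e_i-\psi_i(Q)$. So (R2) holds with $\tau_i=\psi_i^{-1}$ and $\Lambda=Q$, even on $[0,\bar q]^k$. Condition (R1) holds because $\partial_j\pi_i=q_ip'<0$ for $q_i\ge\underline q$. Condition (R3) holds because $p(\bar q)<\underline c$.

For later use, let $Q^J$ be the unique solution of $\sum_{i\in J}\varphi_i(Q)=Q$. It is positive, and some $i\in J$ has $k\varphi_i(Q^J)\ge Q^J$. By (A.1), $Q^J\le m(Q^J)$, so
$$Q^J\le Q^M.\tag{A.3}$$

(ii) Take $J=N$. By (A.2), the only Kantian profile is given by $q_i^*=\varphi_i(Q^J)$. It is interior by (A.3), since $Q^M<Q_i<\bar q$.

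For efficiency we follow Roemer (2015). Let $q\ne q^*$, let $i$ minimize $q_i-q_i^*$, and call this minimum $t$. Then $Q\ge Q^*+nt$. Put
$$u(y)=p(Q^*+ny)(q_i^*+y)-c_i(q_i^*+y).$$
By (A.2), $u'(y)$ has the sign of $-y$.

If $Q^*+nt\ge0$, then $\pi_i(q)\le u(t)\le u(0)=\pi_i(q^*)$. The second inequality is strict if $t\ne0$, and the first is strict if $t=0$. If $Q^*+nt<0$, then
$$\pi_i(q)\le p(0)q_i-c_i(q_i)\le u(-Q^*/n)<u(0),$$
because $c_i'<p(0)$ on $[0,q_i^*]$. In either case firm $i$ strictly prefers $q^*$.

With identical firms, uniqueness makes $q^*$ symmetric. Splitting total output equally does not reduce joint profit, and an equal split yields $nu(y)\le nu(0)$ for some $y$. ∎

**Proof of Lemma 2.** By Taylor's theorem, a firm with $d_i\ne0$ has
$$\frac{d_i\,(\tilde\pi_i(t)-\tilde\pi_i(t-1))}{\delta}=g_i+\sum_{j\ne i}(1-d_id_j)\,|\partial_j\pi_i|+E,\qquad|E|\le C_0r,$$
with derivatives evaluated at $q(t)$. The sum is nonnegative, and it vanishes if $d$ is joint. This gives claims 1 and 2 with $C_1=LC_0$.

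If $d$ is not joint, some $j$ has $d_j\ne d_i$, so the sum is at least $\min_{j\ne i}|\partial_j\pi_i|$. By (R1) and compactness there is $m_0>0$ such that $g_i\ge-m_0$ implies $g_i+\min_{j\neq i}|\partial_j\pi_i|\ge m_0$. Claim 3 follows once $2\eta L\le m_0$ and $C_0r<m_0$.

The assertion about $q_i=\bar q$ holds for small $\eta$ by (R2), (R3) and compactness. ∎

### A.2

**Proof of Lemma 3.** Let $\Lambda^*$ solve $\sum_i\tau_i^{-1}(\Lambda^*)=0$. In the Cournot game among $J$ this is $Q^J$. Put $e_i^*=\tau_i^{-1}(\Lambda^*)$ and $R=T_{\max}-T_{\min}$.

The entries of $e-e^*$ sum to zero. So the largest is at least $\|e-e^*\|/k$ and the smallest is at most $-\|e-e^*\|/k$. Hence
$$T_{\max}-\Lambda^*\ge cR,\qquad\Lambda^*-T_{\min}\ge cR,\qquad R\asymp\|e-e^*\|.\tag{A.4}$$
In particular $|\Lambda-\Lambda^*|\le D\le R+|\Lambda-\Lambda^*|\le3D$.

If $g(q^*)=0$, then $\Lambda(q^*)=\Lambda^*$ and $e(q^*)=e^*$. Writing $q-q^*=t\mathbf 1-(e-e^*)$, we get $|t|/L\le|\Lambda-\Lambda^*|+L\|e-e^*\|$ from (R2). Since $D$ is also Lipschitz and vanishes at $q^*$,
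$$D\asymp\|q-q^*\|.\tag{A.5}$$

Take any $\beta$ so large that $(1+k^2)e^{-\beta\eta}\le1/2$, and let $h(T)=e^{\beta(T-\Lambda^*)}$. For a small $\kappa>0$ chosen below, define
$$\Phi=\sum_i\int_{e_i^*}^{e_i}\big(h(\tau_i(u))-1\big)\,du,\qquad V=\sqrt\Phi+\kappa|\Lambda-\Lambda^*|+2\kappa L\delta\cdot\mathbb 1\{d\text{ is not joint}\}.$$
We have $\Phi\asymp R^2$ and $\|\nabla\Phi\|\le C\sqrt\Phi$, so $\sqrt\Phi$ is Lipschitz. This proves (i), using only (R2).

For (ii), we take $K$ large and then $r$ so small that $Kr\le\eta$. Let $d'$ be the next move and $h_i=h(T_i)$. If $d'$ is joint, $\Phi$ does not change. In general $e_i$ changes by $\delta(\sum_jd_j'/k-d_i')$. As $\nabla\Phi$ is Lipschitz,
$$\Delta\Phi=-\frac\delta k\,\Sigma+O(\delta^2),\qquad\Sigma=\sum_{i<j}(h_i-h_j)(d_i'-d_j').\tag{A.6}$$

**Case 1: $d$ is joint and $d'$ is not.** By Lemma 2, firms at $\bar q$ contract, so completeness gives $d'\in\{-1,1\}^k$. Also by Lemma 2, every expanding firm has $T_i\ge\Lambda-C_1r$ and every contracting firm has $T_j\le\Lambda+C_1r$. Both kinds exist, so $D\le R+C_1r$.

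Each term of $\Sigma$ is therefore at least $-Cr$. The highest target among expanding firms is at least $T_{\max}-2C_1r$, and the lowest among contracting firms is at most $T_{\min}+2C_1r$. This pair contributes at least $cR-Cr$. Hence $\Sigma\ge cR-Cr$, and $R\ge Kr/2$ for large $K$.

**Case 2: neither move is joint.** Here $\Lambda\le T_{\max}+\eta$. A firm with $T_i\ge\Lambda-2\eta$ is below $\bar q$, has $d_i\ne0$, and expands by Lemma 2. This includes a firm with the highest target.

Every firm with $d_j'\le0$ thus has $T_j<T_{\max}-\eta$, and there is such a firm. Its pair with the highest firm contributes at least $h(T_{\max})(1-e^{-\beta\eta})$ to $\Sigma$. Every negative term is at least $-2h(T_{\max})e^{-\beta\eta}$. Since $h(T_{\max})\ge1$ and $R$ is bounded, $\Sigma\ge1/2\ge cR$. Moreover $R>\eta\ge Kr$.

In Cases 1 and 2, (A.6) gives $\Delta\Phi\le-c\delta R$ for large $K$. By concavity of the square root, $\sqrt\Phi$ falls by at least $c_1\delta$ for some $c_1>0$. The other two terms of $V$ rise by at most $3\kappa L\delta$. With $\kappa=c_1/(6L)$, the function $V$ falls by at least $c_1\delta/2$. (If $k=1$ these cases do not occur, and any $\kappa$ will do.)

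**Case 3: both moves are joint.** Suppose $d'=\mathbf 1$. By Lemma 2, $T_{\min}-\Lambda\ge-C_1r$, and so $D\le R+(T_{\min}-\Lambda)+2C_1r$. By (A.4),
$$\Lambda^*-\Lambda\ge cR+(T_{\min}-\Lambda)\ge cD-Cr\ge L\delta$$
for large $K$. The move raises $\Lambda$ by between $\delta/L$ and $L\delta$, so $V$ falls by at least $\kappa\delta/L$. The case $d'=-\mathbf 1$ is symmetric, with $T_{\max}$ in place of $T_{\min}$.

**Case 4: $d'$ is joint and $d$ is not.** The last term of $V$ falls by $2\kappa L\delta$, and the second rises by at most $\kappa L\delta$.

This proves (ii). Note that $\Phi$ does not rise in any of the four cases. ∎

### A.3

To *force* a period means that all firms err and draw prescribed nonzero directions. To *steer* a regular game, starting after a complete move, means the following. If $d$ is not joint and $\Lambda>T_{\max}+\eta$, all firms are forced down. Otherwise the next move is complete and free of mistakes.

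**Lemma 5.** *For small $r$, consider a steered path in the cube on which $D\ge Kr$ and no firm is blocked at $\underline q$. It lasts at most $C/\delta$ periods, at most $C$ of which are forced, and $\Phi$ never rises along it.*

**Proof.** Forced moves are joint and leave $\Phi$ unchanged. Lemma 3(ii) applies to all other moves.

After a forced move, Lemma 2 keeps all firms contracting until $\Lambda-T_{\max}\le C_1r\le\eta/2$. This takes at least $c/\delta$ periods. A path of length $\ell$ thus has $F\le1+C\ell\delta$ forced periods. Since $V$ is nonnegative and bounded,
$$(\ell-F)b\delta\le C+C\delta F.$$
For small $\delta$ these inequalities give $\ell\le C/\delta$ and $F\le C$. ∎

**Proof of Lemma 4.** In this proof $\tau_i$, $\psi_i$ and $g_i$ refer to the game among all $n$ firms. By (A.1), $\psi_i(Q^S)\ge(Q^S-m(Q^S))/n=Q^M/n$, so $\tau_i(Q^M/n)\le Q^S$.

Fix $a>0$ with $Q^S+5a<\min_iQ_i$. Then fix $\zeta>0$ so small that, for all $i$:

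- $n(2n+3)\zeta<\gamma$ and $Q^M+5n\zeta\le Q^S$;
- $\tau_i(Q^M/n+5\zeta)\le Q^S+a$;
- $g_i\ge c>0$ whenever $q_i\le4\zeta$ and $Q\le Q^S+5a$.

We prescribe a path in two stages. Constants may now depend on $\zeta$.

*Stage 1: reducing total output.* We proceed in rounds. At the start of a round, let $J$ be the set of firms with positive output. If $J$ is empty, the stage ends. Firms outside $J$ draw $-1$ throughout the round and so remain at zero. After the first period, which is always forced, this requires no mistakes, because they are blocked and draw anyway.

If all firms in $J$ produce more than $2\zeta$, force one downward move and then steer the game among $J$ on $[\zeta,\bar q]^J$. If this reaches $D<Kr$, the stage ends. Otherwise, as soon as some firm in $J$ produces at most $2\zeta$, force all firms down for $\lceil2\zeta/\delta\rceil$ periods and start a new round.

The set $J$ shrinks from round to round, so there are at most $n$ rounds with nonempty $J$. By (A.3), the stage ends with $Q\le Q^M+Cr\le Q^M+n\zeta$.

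*Stage 2: bringing all firms in.* Force all firms up for $\lceil3\zeta/\delta\rceil$ periods. Now all outputs are at least $3\zeta$ and $Q\le Q^M+5n\zeta$. Since $e_i\le Q/n$, we have $T_{\max}\le Q^S+a$. Steer the game among all firms on $[\zeta,\bar q]^n$, with $\eta\le a$. We claim that, for large $\beta$, no output falls below $3\zeta$.

Initially $\Phi\le2n\bar q\,h(Q^S+a)$. At any profile with $T_{\max}\ge Q^S+3a$ we have $\Phi\ge(a/L)(h(Q^S+2a)-1)$, which is larger if $\beta$ is large. As long as the claim holds, $\Phi$ does not rise, and so $T_{\max}<Q^S+3a$.

Whenever $Q>T_{\max}+\eta$, all firms contract, either by force or by Lemma 2. Hence $Q\le Q^S+4a+n\delta\le Q^S+5a$ throughout. A firm with $q_i\le4\zeta$ therefore has $T_i-Q\ge c$. Such a period is not forced, and the firm expands by Lemma 2. The claim follows by induction.

By Lemma 5, the path reaches $D<Kr$. By (A.5), this implies $\|q-q^*\|\le\gamma$ for small $r$.

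*Probability of the path.* By Lemma 5, the path has at most $C/\delta$ periods, of which at most $(2n+3)\zeta/\delta+C$ are forced. It thus involves at most $\gamma/\delta$ mistakes for small $\delta$.

Given the past, a forced period has probability at least $(\varepsilon/4)^n$. In any other period it suffices that active firms neither err nor draw $0$, and that inactive firms draw $-1$. This has probability at least $4^{-n}$. Multiplying gives the bound. ∎

### A.4

The next lemma is a version of the exponential drift argument of Hajek (1982).

**Lemma 6.** *Let $Z\ge0$ be a function of the state that changes by at most $B$ per period. Let $y>1$, $\theta>0$ and $z_1+B\le z_0$. Suppose that $\mathbb E[y^{\Delta Z}\mid\text{state}]\le1-\theta$ whenever $z_1\le Z\le z_0$. Suppose also that from every state $\{Z\le z_0\}$ is reached within $t_0$ periods with probability at least $p_0$. Then, for $z\ge z_1$,*
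$$\mu(Z\ge z)\le\frac{y^{z_1+B-z}}\theta+\frac{t_0\,y^{z_1+2B-z_0}}{\theta p_0}.$$

**Proof.** The expected change of $y^{\min\{Z,z_0\}}$ is at most $y^{z_1+B}$ if $Z<z_1$. It is at most $-\theta y^Z$ if $z_1\le Z\le z_0$, and at most $0$ if $Z>z_0$. It averages to zero under $\mu$. By Markov's inequality,
$$\mu(z\le Z\le z_0)\le y^{z_1+B-z}/\theta.$$
A path entering $\{Z\le z_0\}$ from above lands in $[z_0-B,z_0]$. By stationarity,
$$p_0\,\mu(Z>z_0)\le t_0\,\mu(z_0-B\le Z\le z_0).$$
The two bounds together give the claim. ∎

**Proof of Proposition 1.** Apply Lemma 3 to the game among all firms, with $\underline q=\frac12\min_iq_i^*$. Since (R2) holds on $[0,\bar q]^n$, the function $V$, Lemma 3(i) and (A.5) extend to all states. Let $B_0$ bound the one-period change of $V/\delta$. Put $M=B_0+b$ and
$$Z=V/\delta+M\cdot\#\{i:d_i=0\}.$$
Then $Z$ changes by at most $B=B_0+nM$ per period, and
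$$c\|q-q^*\|\le\delta Z\le C(\|q-q^*\|+\delta).\tag{A.7}$$

Choose $v>0$ so small that $\delta Z\le v$ implies $D\le\eta$ and keeps $q$ a fixed distance from the boundary of the cube. Choose $K_1$ so large that $\delta Z\ge K_1r$ implies $D\ge Kr$. Let $z_0=v/\delta$ and $z_1=K_1r/\delta$. For small $r$ we have $z_1+2B\le z_0/2$.

Let $z_1\le Z\le z_0$, and suppose that no firm errs or draws $0$. Then all firms move. If no $d_i$ was zero, $Z$ falls by at least $b$ by Lemma 3. Otherwise it falls by at least $M-B_0=b$. The complementary event has probability at most $2n\varepsilon$. With $y=\varepsilon^{-1/(2B)}$ we obtain, for small $\varepsilon$,
$$\mathbb E[y^{\Delta Z}\mid\text{state}]\le\varepsilon^{b/(2B)}+2n\sqrt\varepsilon\le\tfrac12 .$$

Apply Lemma 4 with $\gamma\le v/(16B)$ so small that $\|q-q^*\|\le\gamma$ implies $Z\le z_0$ for small $\delta$. The second term in Lemma 6 is then at most
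$$\frac{2C_\gamma}\delta\,e^{C_\gamma/\delta}\,\varepsilon^{-\gamma/\delta}\,\varepsilon^{v/(4B\delta)}\le\varepsilon^{v/(8B\delta)},$$
provided that $\varepsilon^{v/(16B)}\le e^{-3C_\gamma}$. This condition does not involve $\delta$.

By (A.7) and $r\ge\delta$, the event $\|q-q^*\|>Cr+\ell\delta$ implies $Z\ge z_1+B+c\ell$ if $C$ is large. Its probability is therefore at most $2\varepsilon^{c\ell/(2B)}+\varepsilon^{v/(8B\delta)}$. The event is empty unless $\ell\le\bar q/\delta$, which gives the stated bound.

For (i), let $\varepsilon\to0$ with $\ell>0$ arbitrary. For (ii), take $\ell=\delta^{-1/2}$. ∎

### A.5

**Proof of Proposition 2.** We use a perturbed test function, as in Kushner (1984). Consider the stationary process, and let $\mathbb E_t$ condition on the history up to and including $s(t)$. Let $\mu_0$ be any weak limit point of the distributions of $q$. It suffices to show that $\mu_0$ is the point mass at $q^N$.

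*Step 1: removing the effect of the shocks.* Let $H$ be the distribution function of $f$, let $\lambda=1-\varepsilon$, and put $\chi(u)=2e^{-2\lambda H(u)}/(1+e^{-2\lambda})$. Direct integration gives
$$\chi(u)=1+\lambda\int\operatorname{sign}(v-u)\,\chi(v)f(v)\,dv.\tag{A.8}$$
Define $Y_i(t)=q_i(t)+\delta s_i(t)\chi(\xi_i(t))$. The number $a_i=(\pi_i(q(t+1))-\pi_i(q(t)))/\sigma$ is known at time $t$ and is $O(\delta/\sigma)$. Drawn directions have mean zero. So, if firm $i$ is not blocked,
$$\mathbb E_t\big[s_i(t+1)\chi(\xi_i(t+1))\big]=\lambda s_i\int\operatorname{sign}(a_i+v-\xi_i)\,\chi(v)f(v)\,dv .$$
Together with (A.8), this yields
$$\mathbb E_t\Delta Y_i=2\lambda\delta s_i\int_{\xi_i-a_i}^{\xi_i}\chi f=2\lambda\delta s_ia_i\big((\chi f)(\xi_i)+o(1)\big).\tag{A.9}$$
The error is uniform because $\chi f$ is uniformly continuous. If firm $i$ is blocked, then $\mathbb E_t\Delta Y_i=-\delta s_i\chi(\xi_i)$.

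Call a twice continuously differentiable $F$ *admissible* if $\partial_iF\le0$ at $q_i=0$ and $\partial_iF\ge0$ at $q_i=\bar q$. Stationarity of $F(Y(t))$ gives
$$0=\sum_i\mathbb E\big[\partial_iF(q)\,\mathbb E_t\Delta Y_i\big]+O(\delta^2),\tag{A.10}$$
and blocked firms contribute nonpositive terms. For $F=\sum_i(q_i-\bar q/2)^2$ these terms are at most $-c\delta$, while all others are $O(\delta^2/\sigma)$. Hence the probability that some firm is blocked is $O(\delta/\sigma)$.

Now take any admissible $F$ in (A.10). Drop the terms of blocked firms, insert (A.9), and divide by $2\lambda\delta^2/\sigma$. Since $\sigma\to0$,
$$\sum_{i,j}\mathbb E\big[\partial_iF(q)\,\partial_j\pi_i(q)\,s_is_j\,(\chi f)(\xi_i)\big]\ge-o(1).\tag{A.11}$$

*Step 2: directions become independent.* Consider the auxiliary chain for one pair $(s_i,\xi_i)$ in which true profits are constant and no firm is ever blocked. It is redrawn from a fixed distribution with probability $\varepsilon$ each period. So after $\ell$ periods it is within $(1-\varepsilon)^\ell$ in total variation of a unique invariant law $\nu$. By uniqueness, $\nu$ is invariant under $s_i\mapsto-s_i$. Also
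$$\kappa_0=\mathbb E_\nu[s_i^2(\chi f)(\xi_i)]\ge\varepsilon(1-\rho)\int\chi f^2>0.$$

Start $n$ such chains from the true pairs at time $t-\ell$, using the true shocks, mistakes and draws. Given the history at $t-\ell$, they are independent. They agree with the true pairs until $t$ unless, in some intervening period, a firm is blocked or two successive shocks of a firm differ by at most $C\delta/\sigma$. For fixed $\ell$ this has probability $o(1)$. Moreover $\|q(t)-q(t-\ell)\|\le\ell\delta$.

Pass to the limit in (A.11) and then let $\ell\to\infty$. The terms with $j\ne i$ vanish, and those with $j=i$ acquire the factor $\kappa_0$. Therefore
$$\int\sum_i\partial_iF\,\partial_i\pi_i\,d\mu_0\ge0\quad\text{for every admissible }F.\tag{A.12}$$

*Step 3: identifying the limit.* The equilibrium $q^N$ is interior, since $\partial_i\pi_i<0$ at $q_i=\bar q$. Put $x_i=q_i-q_i^N$ and $X=\sum_ix_i$. Let $A_\alpha$ be smooth, even and convex, with $A_\alpha'=\operatorname{sign}$ outside $[-\alpha,\alpha]$. Then $F=A_\alpha(X)+\sum_iA_\alpha(x_i)$ is admissible for small $\alpha$. Letting $\alpha\to0$ in (A.12) gives $\int W\,d\mu_0\ge0$, where
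$$W=\sum_i(\operatorname{sign}X+\operatorname{sign}x_i)\,\partial_i\pi_i .$$

By (A.2) with $k=1$, the derivative $\partial_i\pi_i$ has the sign of $\varphi_i(Q)-q_i$. Here $\varphi_i$ is non-increasing, and the expression vanishes at $q^N$.

Suppose $X>0$. Terms of $W$ with $x_i<0$ vanish, those with $x_i=0$ are nonpositive, and those with $x_i>0$ are negative. So $W<0$. The case $X<0$ is symmetric. If $X=0$, every term with $x_i\ne0$ is negative and the others vanish. Thus $W<0$ except at $q^N$, where $W=0$. It follows that $\mu_0$ is the point mass at $q^N$. ∎

## B Appendix: Regular Games

Let the process of Section 2 now run in any regular $n$-player game, on the grid $\{\underline q,\underline q+\delta,\dots,\bar q\}$. Assume that $g_i>0$ whenever $q_i=\underline q$. By (R3) and the Poincaré–Miranda theorem, $g$ has an interior zero $q^*$. It is unique by (A.5).

We say that there are *no ties* if $\sigma>0$, or if no move changes a player's action while leaving its payoff unchanged.

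**Proposition 3.** *(i) The conclusions of Proposition 1 hold.*

*(ii) Fix any $\rho\in[0,1)$. There are $\varepsilon_0,r_0,c,C>0$ such that, if there are no ties, $\varepsilon\le\varepsilon_0$ and $r\le r_0$, then for all $\ell\ge0$,*
$$\mu\big(\|q-q^*\|>Cr+\ell\delta\big)\le Ce^{-c\ell}+C\varepsilon^{-C}e^{-c/\delta}.$$
*In particular, for fixed $\varepsilon\le\varepsilon_0$, play concentrates at $q^*$ as $r\to0$.*

**Proof.** (i) From any state, force one move in which every player moves, and then steer. A player at $\underline q$ has $T_i-\Lambda\ge c$. Such a period is not forced, and the player moves up by Lemma 2. So no player is blocked at $\underline q$.

By Lemma 5, the path reaches $D<Kr$ within $C/\delta$ periods, at most $C$ of them forced. This gives the conclusion of Lemma 4, and the proof of Proposition 1 applies on the whole cube.

(ii) Define $Z$, $z_0$ and $z_1$ as in that proof, but with $M=(B_0+b)/(1-\rho)$. Let $z_1\le Z\le z_0$, and suppose that no mistake occurs. As there are no ties, every player with $d_i\ne0$ almost surely moves again.

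If no $d_i$ is zero, then $\Delta Z\le-b$ by Lemma 3. Otherwise a player who stood still moves with probability $1-\rho$, so the expected change of $Z$ is at most $B_0-(1-\rho)M=-b$. Allowing for mistakes, the expected change is at most $-b/2$ for small $\varepsilon$. Since $|\Delta Z|\le B$, there is a fixed small $\alpha>0$ with
$$\mathbb E[e^{\alpha\Delta Z}\mid\text{state}]\le1-\alpha b/4.$$

In unforced periods of the path in (i), only players at $\bar q$ draw, and the move is complete whatever they draw. The path therefore has probability at least $c\,\varepsilon^C(1-\varepsilon)^{C/\delta}$. Apply Lemma 6 with $y=e^\alpha$. Its second term is at most
$$C\delta^{-1}\varepsilon^{-C}(1-\varepsilon)^{-C/\delta}e^{-\alpha v/(2\delta)},$$
which is at most $C\varepsilon^{-C}e^{-c/\delta}$ for small $\varepsilon$. The bound now follows from (A.7). ∎

**Example 3.** Let $p(Q)=1-Q$ with zero costs and $\underline q=0$. Let capacity lie between the Nash and Walrasian quantities, $1/(n+1)<\bar q<1/n$. Then
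$$g_i=1-Q-nq_i=2\Big(\frac{1+ne_i}2-Q\Big),$$
which is positive at $q_i=0$ and negative at $q_i=\bar q$. The game is regular, and there are no ties if $\bar q$ is irrational. By Proposition 3(ii), any number of firms learn the collusive output $1/(2n)$, even when all three directions are drawn with equal probability.

**Example 4.** Consider logit price competition, the environment of Calvano et al. (2020). Firm $i$ has quality net of unit cost $a_i$ and sets a markup $m_i\in[\underline m,\bar m]$. It earns $m_iS_i$, where
$$S_i=S_0\,e^{a_i-m_i},\qquad S_0=\Big(1+\sum_je^{a_j-m_j}\Big)^{-1}.$$
Assume $0<\underline m\le1$ and $\bar m>1+\sum_je^{a_j}$.

The rule is unaffected by the change of variables $q_i=-m_i$. In these variables $\partial_j\pi_i=-m_iS_iS_j<0$ for $j\ne i$, and
$$g_i=S_iS_0\,(m_i-1/S_0).$$
Condition (R2) holds with $\tau_i(e_i)=e_i$ and $\Lambda=\min\{1/S_0,\bar m\}-\frac1n\sum_jm_j$. The signs of $g_i$ at the two boundaries follow from the bounds on markups. Proposition 3 thus selects the markups $m_i=1/S_0$.

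These markups maximize joint profit $\Pi=\sum_im_iS_i$. Indeed, they satisfy $\partial\Pi/\partial m_i=S_i(1-m_i+\Pi)=0$. Market shares are a smooth change of coordinates, and $\Pi=\sum_iS_i\big(a_i-\log(S_i/S_0)\big)$ is concave in them. So any number of firms, with arbitrary qualities and costs, learn the prices of a multiproduct monopolist.

## References

Banchio, M., Mantegazza, G., 2022. Artificial intelligence and spontaneous collusion. arXiv:2202.05946.

Bervoets, S., Bravo, M., Faure, M., 2020. Learning with minimal information in continuous games. *Theoretical Economics* 15, 1471–1508.

Calvano, E., Calzolari, G., Denicolò, V., Pastorello, S., 2020. Artificial intelligence, algorithmic pricing, and collusion. *American Economic Review* 110, 3267–3297.

Ellison, G., 2000. Basins of attraction, long-run stochastic stability, and the speed of step-by-step evolution. *Review of Economic Studies* 67, 17–45.

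Greenwald, A., Kephart, J., 1999. Shopbots and pricebots. *Proceedings of IJCAI*.

Hajek, B., 1982. Hitting-time and occupation-time bounds implied by drift analysis with applications. *Advances in Applied Probability* 14, 502–525.

Hansen, K., Misra, K., Pai, M., 2021. Algorithmic collusion: Supra-competitive prices via independent algorithms. *Marketing Science* 40, 1–12.

Huck, S., Normann, H.-T., Oechssler, J., 2003. Zero-knowledge cooperation in dilemma games. *Journal of Theoretical Biology* 220, 47–54.

Huck, S., Normann, H.-T., Oechssler, J., 2004a. Through trial and error to collusion. *International Economic Review* 45, 205–224.

Huck, S., Normann, H.-T., Oechssler, J., 2004b. GLAD: A simple adaptive strategy that yields cooperation in dilemma games. Working paper, University College London.

Izquierdo, S.S., Izquierdo, L.R., 2015. The "win-continue, lose-reverse" rule in oligopolies: Robustness of collusive outcomes. *Advances in Complex Systems* 18, 1550013.

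Kandori, M., Mailath, G., Rob, R., 1993. Learning, mutation, and long run equilibria in games. *Econometrica* 61, 29–56.

Kushner, H., 1984. *Approximation and Weak Convergence Methods for Random Processes*. MIT Press.

Light, B., Wang, W., 2026. Conjectural variations in competitive dynamic pricing: A learning foundation via experimentation design and feedback structure. arXiv:2602.12888.

Marden, J., Young, H.P., Pao, L., 2014. Achieving Pareto optimality through distributed learning. *SIAM Journal on Control and Optimization* 52, 2753–2770.

Roemer, J., 2015. Kantian optimization: A microfoundation for cooperation. *Journal of Public Economics* 127, 45–57.

Standish, R., Keen, S., 2004. Emergent effective collusion in an economy of perfectly rational competitors. arXiv:nlin/0411006.

Vega-Redondo, F., 1997. The evolution of Walrasian behavior. *Econometrica* 65, 375–384.

Wang, H., Wu, M., 2026. How learning selects equilibria and when it leads to collusion. arXiv:2610.36306.

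Young, H.P., 1993. The evolution of conventions. *Econometrica* 61, 57–84.
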